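\documentclass[onecolumn,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\Ea}{\mathsf{E}}
\newcommand{\We}{\mathsf{W}}

\begin{document}

\title{Aharonov-Bohm caging from root lattices to all finite-range lattices:\\
a sharp flux threshold for singular flat bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hofstadter diagram of the $2^n$-root square lattice contains flat bands whose compact localized states (CLSs) fit into one Aharonov-Bohm cage at every flux. We prove that a stronger form of this caging holds for every flat band of every finite-range lattice, away from a small set of fluxes. We call a band completely caged if it is the image of an oblique projector of strictly finite range. Its CLSs then form a frame and its orthogonal projector decays exponentially, with or without an energy gap. In two dimensions, with $m$ orbitals per cell and hopping ranges $R_1,R_2$, every flat band is completely caged unless the flux per cell is $p/q$ quanta with $q\le (m^2-1)R_1R_2$. Singular flat bands attain this bound for all odd $m\ge3$ and all $R_1,R_2\ge1$. In any dimension, caging can fail only if one of finitely many lattice parallelograms encloses an integer number of flux quanta. Otherwise the size of the cage is bounded independently of the field and of the hopping amplitudes. We also solve the root lattices for every dimension, root order and field direction, giving the replicated butterflies and a complete set of CLSs in closed form.
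\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Flat bands of tight-binding models are usually described by compact localized states (CLSs), which are eigenstates of finite support \cite{Danieli2026}. This description can be defective. In the Lieb and kagome lattices the CLSs become linearly dependent on a torus, and the band projector is discontinuous in momentum space \cite{Bergman2008,Rhim2019}. Other flat bands have a projector that is continuous but not analytic, and these can carry a Chern number \cite{Li2026,Oh2026}. We call a flat band \emph{singular} if its projector does not decay exponentially in real space, which covers both cases.

A magnetic field broadens some flat bands and leaves others flat \cite{Aoki1996,Rhim2020}. Marques \textit{et al.} \cite{Marques2022} found a family of the second kind. Their $2^n$-root square lattice has $2^n$ copies of the Hofstadter butterfly, separated by $2^n-1$ flat bands. At nonzero flux all of these bands have CLSs in a common Aharonov-Bohm (AB) cage of two plaquettes. Their construction relies on the geometry of that lattice and does not address the completeness of the CLSs. They left open the form of the eigenstates in dimension $d>2$ and the role of the field direction.

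Later studies of flat bands with flux have treated other particular lattices \cite{Solis2024,Osborne2025}. Two kinds of general result are available. Eigenspaces of finite-range equivariant operators are the closed span of their CLSs \cite{Mathai2003,Lenz2009}, and gapped periodic flat bands have zero Chern number \cite{Chen2014,Read2017,Bachmann2026}. Neither says at which fluxes a flat band can be singular. Passing to a magnetic supercell does not settle this, since the supercell grows with the denominator of the flux and does not exist at irrational flux.

Here we obtain three results.
(i) The kaleidoscope and the cages of Ref.~\cite{Marques2022} extend to every dimension, root order and field direction, with an explicit complete set of CLSs (Theorem~\ref{th:root}).
(ii) In two dimensions, caging does not depend on the geometry. For \emph{any} lattice with $m$ orbitals and hopping ranges $R_1,R_2$, every flat band is completely caged, in the sense defined below, except possibly at rational fluxes with denominator at most $(m^2-1)R_1R_2$. The bound is attained for odd $m$. This is our main result (Theorem~\ref{th:main}).
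(iii) In any dimension, finitely many commensurability conditions contain all exceptional fields. Away from them the cages have a size bounded in terms of $d$, $m$ and the hopping range alone (Theorem~\ref{th:anyd}).

We use Read's description of CLSs as a module \cite{Read2017}, with the Laurent polynomials replaced by a quantum torus. For fully incommensurate fields, caging then follows quickly from the known global dimension of that algebra \cite{McConnell1988,Brookes2000}. At rational flux that argument fails, and we count loop states instead. The count borrows Haah's transport of point defects along strings \cite{Haah2013} and a shortening argument from the theory of minimal polynomial bases \cite{Forney1975}.

Section~\ref{sec:setup} defines complete caging. Section~\ref{sec:root} solves the root lattices, which motivate the general theory. Section~\ref{sec:plane} proves the threshold in two dimensions, and Sec.~\ref{sec:anyd} treats arbitrary dimension. We conclude in Sec.~\ref{sec:concl}.

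\section{Flat bands with flux}
\label{sec:setup}

Consider the lattice $\Z^d$ with $m$ orbitals per cell and flux $\phi_{\mu\nu}=-\phi_{\nu\mu}$ through each $\mu\nu$ face of the cell. The unitary hopping operators obey
\begin{equation}
U_\mu U_\nu=e^{i\phi_{\mu\nu}}U_\nu U_\mu .
\end{equation}
With $U^r=U_1^{r_1}\cdots U_d^{r_d}$ we have $U^uU^v=e^{i\Phi(u,v)}U^vU^u$, where $\Phi(u,v)=\sum_{\mu\nu}\phi_{\mu\nu}u_\mu v_\nu$ is the flux through the parallelogram spanned by $u,v\in\Z^d$. The finite linear combinations of the $U^r$ form the quantum torus $\A$, which is a Noetherian ring without zero divisors \cite{McConnellRobson}.

We identify $U^r$ with the state located in cell $r$, so that $\A^m$ is the space of finitely supported wave functions. A Hamiltonian of range $(R_1,\dots,R_d)$ is a Hermitian matrix
\begin{equation}
H=\sum_{|r_\mu|\le R_\mu}h_rU^r,\qquad h_r\in\CC^{m\times m},
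\label{eq:H}
\end{equation}
acting by left multiplication. Right multiplication by $U^r$ is the magnetic translation by $r$, and it commutes with $H$. Modules are right modules unless stated otherwise. The matrices $h_r$ absorb the positions of the orbitals and any periodic flux pattern within the cell. They may depend on the field in any way.

A \emph{flat band} is an eigenspace of $H$ in $\ell^2(\Z^d)^m$. In general arguments we shift its energy to zero. Let $P$ be its orthogonal projector, and let
\begin{equation}
\K=\{w\in\A^m: Hw=0\}
\end{equation}
be its module of CLSs. We say that the band is \emph{completely caged} if there is an $m\times m$ matrix $\Pi$ over $\A$ with
\begin{equation}
H\Pi=0,\qquad \Pi w=w\quad\text{for all }w\in\K .
\label{eq:cage}
\end{equation}
Equivalently, $\K$ is a direct summand of $\A^m$. We call $\Pi$ a \emph{cage projector}. It satisfies $\Pi^2=\Pi$ but need not be Hermitian. Its $m$ columns are CLSs, and their joint support is the cage.

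\begin{lemma}
\label{lem:cage}
A matrix $\Pi$ over $\A$ is a cage projector if and only if
\begin{equation}
H\Pi=0,\qquad a(1-\Pi)=GH
\label{eq:cert}
\end{equation}
for some nonzero $a\in\A$ and some matrix $G$ over $\A$. In that case $P$ decays exponentially, and every state $\psi$ of the flat band satisfies
\begin{equation}
\Pi\psi=\psi,\qquad \|\psi\|\le\|\Pi^\dagger\psi\|\le\|\Pi\|\,\|\psi\| .
\label{eq:frame}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:cage}. The identity in (\ref{eq:frame}) expands any flat band state in the translated columns of $\Pi$, with its own amplitudes as coefficients. The inequalities say that these CLSs form a frame. No energy gap is assumed.

\section{$N$th-root hypercubic lattice}
\label{sec:root}

Let $d,N\ge2$, and replace each link of the hypercubic lattice by a chain of $N-1$ sites. The hopping is $1$ between a vertex and the adjacent chain ends, and $\sqrt d$ inside a chain, as proposed in Ref.~\cite{Marques2022}. We write $\psi_0\in\ell^2(\Z^d)$ for the vertex amplitudes and $\psi_{\mu,l}$ for the amplitudes on site $l$ of the chains along $\mu$. Then
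\begin{equation}
(H\psi)_0=\sum_\mu(\psi_{\mu,1}+U_\mu\psi_{\mu,N-1}),\qquad
(H\psi)_{\mu,l}=\sqrt d\,(\psi_{\mu,l-1}+\psi_{\mu,l+1}),
\label{eq:root}
\end{equation}
where $\psi_{\mu,0}:=\psi_0/\sqrt d$ and $\psi_{\mu,N}:=U_\mu^\dagger\psi_0/\sqrt d$. The parent is the Hofstadter Hamiltonian $h=\sum_\mu(U_\mu+U_\mu^\dagger)$. Up to an overall sign, $d=2$ and $N=2^n$ give the $2^n$-root square lattice.

\begin{theorem}
\label{th:root}
Suppose that some $\phi_{\mu\nu}\notin2\pi\Z$.

(a) $H$ is the direct sum of $N$ replicas of $h$ and $N-1$ gapped flat bands at $\epsilon_j=2\sqrt d\cos(j\pi/N)$. Replica $j$ is $2\sqrt d\cos\theta_j$, where $\cos N\theta_j=h/2d$ and $(j-1)\pi/N<\theta_j<j\pi/N$. Each isolated group of subbands of a replica has the same Chern numbers, of all orders, as its parent.

(b) Every flat band is completely caged, by CLSs that each occupy at most two plaquettes and one further link.

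(c) For $d\ge3$, the translates of $d-1$ CLSs form a basis of the space of all CLSs of a flat band. For $d=2$, the translates of two CLSs span this space, and those of a single CLS never do.
\end{theorem}

The spectral map in (a) is the discrete form of a known relation for quantum graphs \cite{Bruning2007}, and other roots of order $N$ are discussed in Ref.~\cite{Deng2022}. For the reduction of flat bands to chain harmonics, see Refs.~\cite{Mizoguchi2021,Marques2022,Incidence2026}.

\subsection{Replicated butterflies}

Label the axes so that $\lambda=e^{i\phi_{12}}\ne1$. For each integer $j$ put $W_\mu=(-1)^jU_\mu$ and
\begin{equation}
D=(1-W_1,\dots,1-W_d),\qquad
g=(1-W_2,\;W_1-1,\;0,\dots,0)^T\,\frac{(W_2W_1)^{-1}}{\lambda-1}.
\end{equation}
The vector $g$ occupies one plaquette. Since $W_1W_2-W_2W_1=(\lambda-1)W_2W_1$, we have
\begin{equation}
Dg=1 .
\label{eq:Dg}
\end{equation}
Hence $2d-(-1)^jh=DD^\dagger\ge\|g\|^{-2}$ for both parities of $j$, and so $\|h\|<2d$. Each $\theta_j$ is therefore an analytic function of $h$, and $\sin N\theta_j$ is invertible.

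For $f\in\ell^2(\Z^d)$ and $j=1,\dots,N$, define $\psi=G_jf$ by
\begin{equation}
\psi_0=\sqrt d\,f,\qquad
\psi_{\mu,l}=\big[\sin (N-l)\theta_j+U_\mu^\dagger\sin l\theta_j\big](\sin N\theta_j)^{-1}f .
\end{equation}
Then $HG_j=G_j\,2\sqrt d\cos\theta_j$. On the chains this is the recurrence for sines. On the vertices it is the identity $2d\sin(N-1)\theta_j+h\sin\theta_j=2d\cos\theta_j\sin N\theta_j$. The images of the $G_j$ lie in disjoint energy windows, at a positive distance from the energies $\epsilon_i$, so they are orthogonal.

Let $T_l$ be the Chebyshev polynomials. For each spectral value of $h$, the numbers $x_j=\cos\theta_j$ are the $N$ simple roots of $T_N(x)=h/2d$. For $1\le l<N$, Lagrange interpolation gives
\begin{equation}
\sum_j\frac{\sin l\theta_j}{\sin N\theta_j}=\frac Nl\sum_j\frac{T_l'(x_j)}{T_N'(x_j)}=0,
\end{equation}
because $T_l'$ has degree at most $N-2$. Thus $\sum_jG_jf$ equals $N\sqrt d\,f$ on the vertices and vanishes on the chains. It follows that $G_j^\dagger G_j=G_j^\dagger\sum_iG_i=Nd$. So $G_j/\sqrt{Nd}$ is an isometry that decays exponentially and commutes with the magnetic translations. Such isometries preserve all Chern numbers \cite{Prodan2016}.

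The replicas together contain every state supported on the vertices. Their orthogonal complement is therefore an invariant subspace with $\psi_0=0$, on which $H$ acts as on decoupled chains. It splits into eigenspaces of energy $\epsilon_j$, $j=1,\dots,N-1$, whose states have the form $\psi=\iota_jc$ with
\begin{equation}
\psi_0=0,\qquad \psi_{\mu,l}=\sqrt{2/N}\,c_\mu\sin(jl\pi/N).
\end{equation}
The remaining equation $(H\psi)_0=0$ reads $Dc=0$. This proves (a).

\subsection{Complete set of compact localized states}

By (\ref{eq:Dg}), a cage projector for flat band $j$ is
\begin{equation}
\Pi_j=\iota_j(1-gD)\iota_j^\dagger .
\label{eq:rootPi}
\end{equation}
Column $\mu$ of $1-gD$ is a link along $\mu$ with one plaquette attached at each end. This proves (b). The field direction only restricts the plane in which the plaquettes may be chosen.

For $d\ge3$, let $\hat e_\mu$ be the standard basis of $\A^d$ and set $b=\hat e_3+gW_3$. Then $Db=1$, and the third component of $b$ is $1$. So $b$ and the vectors
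\begin{equation}
w_\mu=\hat e_\mu-b(1-W_\mu),\qquad\mu\ne3,
\end{equation}
form a basis of $\A^d$ over $\A$. Since $Dw_\mu=0$, the $w_\mu$ form a basis of the kernel of $D$.

For $d=2$, the two columns of $1-gD$ generate the kernel. Suppose that a single solution $(c_1,c_2)$ of $(1-W_1)c_1=-(1-W_2)c_2$ generated it. For a polynomial $f$ we have
\begin{equation}
(1-W_1)f(W_2)=f(W_2)-f(\lambda W_2)W_1,
\end{equation}
which lies in $(1-W_2)\A$ exactly when $f(1)=f(\lambda)=0$. So some nonzero CLS has its first component in a single column of cells. By symmetry, another has its second component in a single row. The widths of supports add under multiplication in $\A$, so $c_1$ occupies one column and $c_2$ one row. The equation then forces $c_1$ to occupy two adjacent rows. After a translation, $c_1=f(W_2)$ with $f$ of degree one, which cannot vanish at both $1$ and $\lambda$. This proves (c). The planar module is stably free but not free, like those studied by Stafford \cite{Stafford1985}.

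At zero flux the projector onto the kernel of $D$ is $1-D(k)^\dagger D(k)/|D(k)|^2$, which is discontinuous where $D(k)=0$. The flat bands are thus singular at zero flux, and any nonzero flux removes the singularity.

\section{Hofstadter regime of general planar lattices}
\label{sec:plane}

We now take an arbitrary Hamiltonian (\ref{eq:H}) in two dimensions. Write $U=U_1$, $V=U_2$, $\phi=\phi_{12}$ and $r=(x,y)$, and set
\begin{equation}
q_*=(m^2-1)R_1R_2 .
\end{equation}

\begin{theorem}
\label{th:main}
(a) Every flat band is completely caged if $\phi/2\pi$ is irrational, or if $\phi/2\pi=p/q$ in lowest terms with $q>q_*$.

(b) For every odd $m\ge3$, all $R_1,R_2\ge1$ and every $p$ coprime to $q_*$, some Hamiltonian (\ref{eq:H}) has a singular flat band at $\phi/2\pi=p/q_*$.
\end{theorem}

In particular, a flat band that persists across the Hofstadter diagram is singular at only finitely many fluxes per period, and never for $0<|\phi|<2\pi/q_*$.

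We prove (a) in this section and (b) in Appendix~\ref{app:sharp}. If $\K=0$ we can take $\Pi=0$, so we assume $\K\neq0$. At rational flux, the only obstruction to caging will turn out to be a finite-dimensional submodule of
\begin{equation}
\M=\A^m/H\A^m .
\end{equation}
We show that such a submodule has dimension at most $q_*$, whereas the magnetic translations force its dimension to be a multiple of $q$.

\subsection{Loop states}

Define the half-planes
\begin{equation}
\No=\{y\ge0\},\quad \So=\{y<0\},\quad \Ea=\{x\ge R_1\},\quad \We=\{x<-R_1\}.
\end{equation}
Let $\K_X$ be the space of CLSs supported in $X$, let $\chi$ denote restriction to $\No$, and put
\begin{equation}
\mathcal L=\K/(\K_\No+\K_\So+\K_\Ea+\K_\We).
\end{equation}

\begin{lemma}
\label{lem:loop}
Every finite-dimensional submodule $F\subset\M$ satisfies $\dim F\le\dim\mathcal L$.
\end{lemma}

\begin{proof}
Choose representatives $s(\xi)\in\A^m$ that depend linearly on $\xi\in F$. For each cell $r$, the vector
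\begin{equation}
s_r(\xi)=s\big(\xi(U^r)^{-1}\big)U^r
\end{equation}
also represents $\xi$, and it is supported within a fixed distance of $r$. Choose linear maps $t_\mu:F\to\A^m$ with $s(\xi U_\mu^{-1})U_\mu-s(\xi)=Ht_\mu(\xi)$. A phase multiplying $U^r$ cancels in $s_r$, so
\begin{equation}
s_{r+\hat\mu}(\xi)-s_r(\xi)=H\big[t_\mu\big(\xi(U^r)^{-1}\big)U^r\big],
\end{equation}
where $\hat\mu$ is the unit step along $\mu$. Moving the representative along a path therefore changes it by $H\alpha$, with $\alpha$ supported within a fixed distance of the path.

Carry $\xi$ around a large square centered at the origin, and call its representatives at the corners $s_{\rm NE},s_{\rm NW},s_{\rm SW},s_{\rm SE}$. The four sides give vectors $\alpha_X$ supported in $X=\No,\We,\So,\Ea$, with $H\alpha_\No=s_{\rm NW}-s_{\rm NE}$ and cyclically. Their sum is a CLS. This defines a linear map $F\to\mathcal L$.

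Suppose that $\xi$ maps to zero. Subtracting an element of $\K_X$ from each $\alpha_X$, we obtain vectors $\beta_X$ supported in $X$ with $H\beta_X=H\alpha_X$ and $\sum_X\beta_X=0$. Restriction to $\No$ gives $\beta_\No+\chi\beta_\Ea+\chi\beta_\We=0$. Applying $H$, we find
\begin{equation}
s_{\rm NE}-H\chi\beta_\Ea=s_{\rm NW}+H\chi\beta_\We .
\end{equation}
The left side is supported in $x\ge0$ and the right side in $x<0$, so both vanish. Hence $s_{\rm NE}\in H\A^m$ and $\xi=0$. The map is injective.
\end{proof}

\subsection{Compact localized states that cross a cut}

Let $\B=\CC[U^{\pm1}]$ and $\B'=\CC[V^{\pm1}]$ act on the right. Both are commutative principal ideal domains. The CLSs that cannot be split along a horizontal or a vertical cut are described by
\begin{equation}
\mathcal C=\K/(\K_\No+\K_\So),\qquad
\mathcal C'=\K/(\K_{x\ge0}+\K_{x<0}),
\end{equation}
which are modules over $\B$ and $\B'$, respectively.

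\begin{lemma}
\label{lem:cut}
$\mathcal C$ is free of rank $e_2\le(m-1)R_2$, and $\mathcal C'$ is free of rank $e_1\le(m-1)R_1$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\mathcal C$. The $\B$-linear map $w\mapsto H\chi w=-H(1-\chi)w$ on $\K$ has kernel $\K_\No+\K_\So$, and its values are supported in the rows $-R_2\le y<R_2$. So $\mathcal C$ embeds in a free $\B$-module of finite rank, and it is itself free of some finite rank $e_2$.

Let $\kappa(T)$ be the $\B$-rank of the CLSs supported in a strip of $T$ consecutive rows. It does not depend on the position of the strip. For large $T$ we have $\kappa(T+1)\ge\kappa(T)+1$, since a fixed nonzero CLS can be translated so that its top row is the added row.

Next, for large $T$, the restrictions of \emph{all} CLSs to the strip $0\le y<T$ have rank at least $\kappa(T)+2e_2$. To see this, take CLSs $w_1,\dots,w_{e_2}$ that represent a basis of $\mathcal C$. Their translates $w_iV^T$ represent a basis for the cut at the upper edge. Suppose that the restriction of a $\B$-combination of these $2e_2$ states is a CLS. Applying $H$ gives two terms that sum to zero, one near each edge. Each must vanish separately, so all coefficients vanish.

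Finally, apply $H$ to the vectors supported in a strip of $T$ rows. The image has rank $mT-\kappa(T)$ and lies in a strip of $T+2R_2$ rows. Since $H$ is Hermitian, this image is orthogonal to the restriction of every CLS to the larger strip. After a Fourier transform along $x$, orthogonal $\B$-submodules are orthogonal at each momentum, so their ranks add up to at most the rank of the strip. Thus
\begin{equation}
[mT-\kappa(T)]+[\kappa(T+2R_2)+2e_2]\le m(T+2R_2).
\end{equation}
Using $\kappa(T+2R_2)-\kappa(T)\ge2R_2$, we obtain $e_2\le(m-1)R_2$.
\end{proof}

\begin{lemma}
\label{lem:count}
$\dim\mathcal L\le(e_1+2R_1)e_2\le q_*$.
\end{lemma}

\begin{proof}
We use the following observation twice. Up to a monomial factor, any nonzero $c\in\B'$ has the form $1-c'$, where $c'$ contains only positive powers of $V$. The identity
\begin{equation}
w=w(1-c')(1+c'+\dots+c'^{\,n-1})+wc'^{\,n}
\end{equation}
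with $n$ large shows that
\begin{equation}
w\in wc\,\B'+\K_\No\qquad(w\in\K,\ 0\ne c\in\B').
\label{eq:pushN}
\end{equation}
In the same way,
\begin{equation}
w\in wb\,\B+\K_\Ea\qquad(w\in\K,\ 0\ne b\in\B).
\label{eq:pushE}
\end{equation}

Call a CLS \emph{narrow} if it fits in $e_1+1$ consecutive columns. We claim that narrow CLSs span $\mathcal C$. Let $w\in\K$ be supported in the columns $0,\dots,l$ with $l>e_1$. Its translates $wU^{-1},\dots,wU^{-l}$ are dependent in $\mathcal C'$, so
\begin{equation}
\sum_{i=1}^{l}wU^{-i}c_i=k_-+k_+,\qquad k_-\in\K_{x<0},\quad k_+\in\K_{x\ge0},
\end{equation}
with $c_i\in\B'$ not all zero. Let $j$ be the largest index with $c_j\ne0$. Then $k_-$ is supported in the columns $-j,\dots,-1$, and it agrees with $wU^{-j}c_j$ on column $-j$. For the nonzero element $c=U^{-j}c_jU^j$ of $\B'$, we can write
\begin{equation}
wc=k_-U^j+(wc-k_-U^j).
\end{equation}
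The two terms are CLSs supported in the columns $0,\dots,l-1$ and $1,\dots,l$. By (\ref{eq:pushN}), $w$ is a sum of CLSs of smaller width, modulo $\K_\No$. Induction on $l$ proves the claim.

We can therefore choose narrow CLSs $u_1,\dots,u_{e_2}$ that are $\B$-independent in $\mathcal C$. For any $w\in\K$ there is then a nonzero $b\in\B$ with $wb\in\sum_iu_i\B+\K_\No+\K_\So$. By (\ref{eq:pushE}), the horizontal translates of the $u_i$ span $\mathcal L$. A translate supported in the columns $x_0,\dots,x_0+e_1$ lies in $\Ea$ or in $\We$ unless $-R_1-e_1\le x_0\le R_1-1$. So each $u_i$ contributes at most $e_1+2R_1$ nonzero classes. Lemma~\ref{lem:cut} gives $(e_1+2R_1)e_2\le(m+1)R_1\,(m-1)R_2=q_*$.
\end{proof}

\subsection{Construction of the cage projector}

Let $\phi/2\pi=p/q$ with $q>q_*$, and let $F\subset\M$ be a finite-dimensional submodule. Taking determinants of $UV=e^{i\phi}VU$ on $F$ shows that $q$ divides $\dim F$. Lemmas~\ref{lem:loop} and \ref{lem:count} give $\dim F\le q_*$. Hence $F=0$.

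The algebra $\A$ is free of rank $q^2$ over the central subring $\mathcal Z=\CC[U^{\pm q},V^{\pm q}]$. No nonzero element of $\M$ is annihilated by a maximal ideal of $\mathcal Z$, because it would generate a submodule of dimension at most $q^2$. In other words, $\M$ has depth at least one at each maximal ideal in its support. The local rings of $\mathcal Z$ at maximal ideals are regular of dimension two. By the Auslander-Buchsbaum formula \cite{Eisenbud}, depth and projective dimension add up to two. So $\M$ has projective dimension at most one over $\mathcal Z$, and $H\A^m$ is a projective $\mathcal Z$-module. The sequence
\begin{equation}
0\to\K\to\A^m\xrightarrow{\;H\;}H\A^m\to0
\label{eq:seq}
\end{equation}
therefore splits over $\mathcal Z$. Let $\pi:\A^m\to\K$ be a $\mathcal Z$-linear map that fixes $\K$, and average it over the magnetic translations:
\begin{equation}
\Pi w=\frac1{q^2}\sum_{0\le x,y<q}\pi\big(w(U^r)^{-1}\big)U^r .
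\end{equation}
Each term depends only on $r$ modulo $q$ and is unchanged if $U^r$ is multiplied by a phase. Hence $\Pi$ commutes with all magnetic translations, which makes it a matrix over $\A$. It maps into $\K$ and fixes $\K$, so it is a cage projector.

For irrational flux we use Brookes' theorem \cite{Brookes2000}, which extends Ref.~\cite{McConnell1988}:

\emph{The global dimension of $\A$ equals the largest rank of a subgroup of $\Z^d$ whose monomials $U^r$ commute with one another.}

When $d=2$ and $\phi/2\pi$ is irrational, this rank is one. Every submodule of a free module is then projective, so (\ref{eq:seq}) splits over $\A$. This completes the proof of Theorem~\ref{th:main}(a).

\section{Field direction and cage size in any dimension}
\label{sec:anyd}

The cage of the root lattices does not grow as the flux is varied. The next theorem shows that this is also general.

\begin{theorem}
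\label{th:anyd}
Fix $d$, $m$ and the hopping range.

(a) There are an integer $L$ and a finite set $\mathcal E$ of linearly independent pairs $u,v\in\Z^d$ with the following property. If $\Phi(u,v)\notin2\pi\Z$ for all $(u,v)\in\mathcal E$, then every flat band of every Hamiltonian (\ref{eq:H}) has a cage projector of range at most $L$.

(b) For $d=2$, one $L$ serves for all fluxes allowed in Theorem~\ref{th:main}(a).

(c) Conversely, if $\Phi(u,v)\in2\pi\Z$ for some linearly independent pair, then some finite-range Hamiltonian with three orbitals has a singular flat band in that field.
\end{theorem}

\begin{proof}
The parameters $(h_r,e^{i\phi_{\mu\nu}})$ of (\ref{eq:H}), with the energy absorbed in $h_0$, form a real algebraic set $Y$. Let $Y_L$ be the subset on which (\ref{eq:cert}) has a solution with $\Pi$, $G$ and $a\ne0$ all of range at most $L$. These sets increase with $L$. The conditions (\ref{eq:cert}) are polynomial in the complex unknowns, in $h_r$ and in $e^{\pm i\phi_{\mu\nu}}$, and they involve no complex conjugation. By Chevalley's theorem \cite{Eisenbud}, eliminating the unknowns leaves a finite Boolean combination of polynomial equations. We call such a set constructible. The sets $Y_{u,v}=\{e^{i\Phi(u,v)}=1\}$, for linearly independent $u,v$, are constructible as well.

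At a point outside every $Y_{u,v}$, Brookes' theorem gives global dimension one. Then (\ref{eq:seq}) splits, and by Lemma~\ref{lem:cage} the point lies in some $Y_L$. So the countably many sets $Y_L$ and $Y_{u,v}$ cover $Y$.

Any countable cover of a real algebraic set by constructible sets has a finite subcover. To prove this by induction on the dimension, we may assume that the set is irreducible. Each constructible subset then either lies in a proper algebraic subset or contains the complement of one. Proper algebraic subsets have lower dimension, so countably many of them cannot cover the set. Some member of the cover therefore contains everything outside an algebraic subset of lower dimension, and the induction hypothesis applies to that subset. A finite subcover of $Y$ gives $L$ and $\mathcal E$, which proves (a).

For $d=2$, the set $\mathcal E$ excludes finitely many rational fluxes modulo $2\pi$. Fix one of them with $q>q_*$. By Theorem~\ref{th:main}(a), the sets $Y_L$ alone cover the Hamiltonians at that flux, so one of them does. Taking the largest of these finitely many values of $L$ proves (b).

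For (c), take
\begin{equation}
H=\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix}
\label{eq:chiral}
\end{equation}
with $D=(1-U^u,\,1-U^v)$. Since $U^u$ and $U^v$ commute, on each coset of $\Z u+\Z v$ this is the Lieb lattice at zero flux, up to a gauge transformation. Its flat band is singular.
\end{proof}

Thus a field admits a singular flat band on some finite-range lattice if and only if it threads a rational flux through some nondegenerate lattice parallelogram. In three dimensions $\Phi(u,v)=\mathbf B\cdot(u\times v)$. For given $m$ and range, the exceptional fields therefore lie on finitely many families of parallel planes $\mathbf B\cdot\mathbf n\in2\pi\Z$, with $0\neq\mathbf n\in\Z^3$.

\section{Conclusions}
\label{sec:concl}

We solved the root lattices for all dimensions, root orders and field directions. Their flat bands have the explicit cage projector (\ref{eq:rootPi}) at every nonzero flux. We then showed that caging is a general property of flat bands in a magnetic field. In the plane it can fail only at rational fluxes with denominator at most $(m^2-1)R_1R_2$. In any dimension it can fail only under finitely many commensurability conditions, and otherwise the cages have uniformly bounded size.

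The general theorems apply to bands that are flat in the given field. They do not assert that a flat band survives when the field is switched on. They do show that, in the plane, whatever remains exactly flat in a weak field is no longer singular. The projector is the long-time average of $e^{-i(H-\epsilon)t}$, where $\epsilon$ is the energy of the band. The part of a localized wave packet that stays in the band therefore has exponential tails.

Some quantitative questions remain open. For even $m$ we locate the largest exceptional denominator only between $m(m-1)R_1R_2$ and $(m^2-1)R_1R_2$. Our proof gives no explicit value of $L$, and no explicit set $\mathcal E$ for $d\ge3$. Finally, we bound the range of $\Pi$ uniformly, but not its norm or the decay length of $P$.

\appendix

\section{Properties of cage projectors}
\label{app:cage}

Here we prove Lemma~\ref{lem:cage}. If (\ref{eq:cert}) holds and $w\in\K$, then $a(1-\Pi)w=0$. Since $\A$ has no zero divisors, $\Pi w=w$.

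Conversely, let $\Pi$ be a cage projector. As a Noetherian domain, $\A$ has a skew field of fractions, in which denominators can be cleared on either side \cite{McConnellRobson}. Every null vector of $H$ over this skew field has the form $wb^{-1}$ with $w\in\K$, so $1-\Pi$ annihilates it. Hence $1-\Pi=G'H$ for some matrix $G'$ of fractions. Clearing denominators on the left gives (\ref{eq:cert}).

Next, a nonzero $a\in\A$ is injective on $\ell^2(\Z^d)$, by the counting argument of Refs.~\cite{Mathai2003,Lenz2009}. The projector $Q$ onto its kernel commutes with the magnetic translations, so it has a constant diagonal $\tau$. Let $\chi_n$ denote restriction to a cube of side $n$. The image of $\chi_nQ$ is orthogonal to all vectors $a^\dagger U^r$ supported in the cube. There are $n^d-O(n^{d-1})$ such vectors, and they are linearly independent. Therefore
\begin{equation}
\tau n^d=\operatorname{Tr}\chi_nQ\chi_n\le\operatorname{rank}\chi_nQ=O(n^{d-1}),
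\end{equation}
which gives $\tau=0$ and $Q=0$.

Equation (\ref{eq:cert}) now yields $\Pi\psi=\psi$ for every state of the flat band. Thus $\Pi P=P=P\Pi^\dagger$ and $P\Pi=\Pi$. The bounds in (\ref{eq:frame}) follow from $\psi=P\Pi^\dagger\psi$.

Finally, the finite-range Hermitian operator $\Gamma=\Pi+\Pi^\dagger-1$ satisfies
\begin{equation}
\Gamma^2=1+(\Pi-\Pi^\dagger)^\dagger(\Pi-\Pi^\dagger)\ge1,\qquad P\Gamma=\Pi .
\end{equation}
With $\gamma=\|\Gamma\|^2$ we obtain a formula of Kerzman-Stein type \cite{Kerzman1978},
\begin{equation}
P=\Pi\Gamma^{-1}=\frac{\Pi\Gamma}{\gamma}\sum_{n\ge0}\Big(1-\frac{\Gamma^2}{\gamma}\Big)^n .
\end{equation}
The $n$th term of the sum has range $O(n)$ and norm at most $(1-1/\gamma)^n$. So $P$ decays exponentially.

\section{Singular flat bands at the threshold}
\label{app:sharp}

Here we prove Theorem~\ref{th:main}(b). The construction is a magnetic analog of the Hilbert-Burch resolution of points in the plane \cite{Eisenbud}.

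Let $m=2n+1$ and $q_0=n(n+1)$. We first take a flux for which $\lambda=e^{i\phi}$ has order $q_0$. The Bloch matrix $f(k)$ of $f\in\A$ is obtained by substituting $U\to e^{ik_1}X$ and $V\to e^{ik_2}S$, where $X|j\rangle=\lambda^j|j\rangle$ and $S|j\rangle=|j+1\rangle$ act on $\CC^{q_0}$.

\subsection{The compact localized state}

Suppose that $q_0=st$. For $\xi=\sum_{j=0}^{s-1}|jt\rangle$, the vectors $X^xS^y\xi$ with $0\le x<s$ and $0\le y<t$ are orthogonal. Their determinant is therefore a nonzero polynomial in $\xi$ (compare Ref.~\cite{Lawrence2005}). Fix a generic $\xi$, for which they form a basis both when $(s,t)=(n,n+1)$ and when $(s,t)=(n+1,n)$. Then
\begin{equation}
I=\{f\in\A: f(0)\xi=0\}
\end{equation}
is a left ideal of codimension $q_0$. No nonzero element of $I$ is supported in a rectangle of $n\times(n+1)$ or $(n+1)\times n$ cells.

Let $I_0$ consist of the elements of $I$ supported in the square $[0,n]^2$. Its dimension is $(n+1)^2-q_0=n+1$. Restriction to any one side of the square is injective on $I_0$, and hence is a bijection onto $\CC^{n+1}$.

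Modulo $I_0$, we can therefore remove any chosen side from the support of a vector in the square. So the image of these vectors in $\A/\A I_0$ is invariant under left multiplication by $U^{\pm1}$ and $V^{\pm1}$. It contains $1$, so it is the whole quotient. The quotient thus has dimension at most $q_0$, and $\A I_0=I$.

Let $w\in\A^{n+1}$ be a column whose entries form a basis of $I_0$. Its Bloch matrix $w(k)$ has size $(n+1)q_0\times q_0$, and $w(0)\xi=0$. Suppose that $w(k)\eta=0$ for some complex $k$ and some $\eta\ne0$. Since the entries of $w$ generate $I$, the assignment $f(0)\xi\mapsto f(k)\eta$ is a well-defined nonzero intertwiner. Comparing the actions of $U^{q_0}$ and $V^{q_0}$ gives $e^{iq_0k_1}=e^{iq_0k_2}=1$. So, in a complex neighborhood of the origin, $w(k)$ fails to be injective at $k=0$ and nowhere else.

\subsection{The Hamiltonian}

Consider the map
\begin{equation}
(l_0,l_1,l_2,l_3)\mapsto l_0+Ul_1+Vl_2+UVl_3
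\end{equation}
on $I_0^4$, a space of dimension $4n+4$. Its values are elements of $I$ supported in $[0,n+1]^2$, and these form a space of dimension $(n+2)^2-q_0=3n+4$. The kernel thus contains $n$ independent vectors. Expanding them in the entries of $w$ gives the rows of an $n\times(n+1)$ matrix
\begin{equation}
D=D_0+D_1U+D_2V+D_3UV,\qquad Dw=0,
\end{equation}
with constant matrices $D_i$.

Suppose that a kernel vector has $l_3=0$. The row $y=n+1$ shows that $l_2$ vanishes on the top side of the square, so $l_2=0$. The column $x=n+1$ likewise gives $l_1=0$, and then $l_0=0$. Hence $D_3$ has rank $n$. Letting $e^{ik_1},e^{ik_2}\to\infty$ shows that $D(k)$ has full rank $nq_0$ for some complex $k$, and therefore for almost every real $k$. At such momenta the kernel of the Hamiltonian (\ref{eq:chiral}) has dimension $q_0$ and contains the image of $w(k)$. So this Hamiltonian has a flat band at zero energy.

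Suppose that its projector decayed exponentially. Then $P(k)$ would extend to a holomorphic idempotent of rank $q_0$ near $k=0$, with $P(k)w(k)=w(k)$. In a holomorphic basis of the image of $P(k)$, the matrix $w(k)$ would be square, and its determinant would have an isolated zero at the origin. A holomorphic function of two variables has no isolated zeros. The flat band is therefore singular.

Now let $\phi/2\pi=p/q_*$, where $q_*=4R_1R_2q_0$. The operators $\tilde U=U^{2R_1}$ and $\tilde V=V^{2R_2}$ commute up to the factor $e^{2\pi ip/q_0}$, which has order $q_0$. Carry out the construction with these operators, and insert
\begin{equation}
U^{-R_1}V^{-R_2}D(\tilde U,\tilde V)
\end{equation}
for $D$ in (\ref{eq:chiral}). The result has $m$ orbitals and hopping vectors $(\pm R_1,\pm R_2)$. The unitary prefactor does not change the kernel, and $D(\tilde U,\tilde V)$ splits into $4R_1R_2$ interpenetrating copies of the matrix above. The flat band is thus singular, which proves Theorem~\ref{th:main}(b).

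For any $m\ge2$ one may instead take $n=m-1$ and $H=D^\dagger D$ with $D=D(U^{R_1},V^{R_2})$. The same argument gives a singular flat band at denominator $m(m-1)R_1R_2$, which is the lower bound quoted in Sec.~\ref{sec:concl}.

\begin{thebibliography}{99}
\bibitem{Danieli2026} C. Danieli and S. Flach, arXiv:2603.04248.
\bibitem{Bergman2008} D. L. Bergman, C. Wu, and L. Balents, Phys. Rev. B \textbf{78}, 125104 (2008).
\bibitem{Rhim2019} J.-W. Rhim and B.-J. Yang, Phys. Rev. B \textbf{99}, 045107 (2019).
\bibitem{Li2026} Y.-Q. Li, Y.-J. Wang, P.-H. Lin, B. Wang, and Z.-D. Song, arXiv:2603.12258.
\bibitem{Oh2026} C.-g. Oh and J.-W. Rhim, arXiv:2608.23769.
\bibitem{Aoki1996} H. Aoki, M. Ando, and H. Matsumura, Phys. Rev. B \textbf{54}, R17296 (1996).
\bibitem{Rhim2020} J.-W. Rhim, K. Kim, and B.-J. Yang, Nature \textbf{584}, 59 (2020).
\bibitem{Marques2022} A. M. Marques, J. M\"ogerle, G. Pelegr\'{\i}, S. Flannigan, R. G. Dias, and A. J. Daley, arXiv:2212.10176.
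\bibitem{Solis2024} M. Gomez Solis, D. Spedale, and F. Yang, arXiv:2401.11405.
\bibitem{Osborne2025} A. Osborne, C. Salcedo, and A. A. Houck, arXiv:2503.22843.
\bibitem{Mathai2003} V. Mathai, T. Schick, and S. Yates, Proc. Amer. Math. Soc. \textbf{131}, 1917 (2003).
\bibitem{Lenz2009} D. Lenz and I. Veseli\'c, Math. Z. \textbf{263}, 813 (2009).
\bibitem{Chen2014} L. Chen, T. Mazaheri, A. Seidel, and X. Tang, J. Phys. A \textbf{47}, 152001 (2014).
\bibitem{Read2017} N. Read, Phys. Rev. B \textbf{95}, 115309 (2017).
\bibitem{Bachmann2026} S. Bachmann, Z. Du, and M. Fraas, arXiv:2610.21172.
\bibitem{McConnell1988} J. C. McConnell and J. J. Pettit, J. London Math. Soc. \textbf{38}, 47 (1988).
\bibitem{Brookes2000} C. J. B. Brookes, J. Group Theory \textbf{3}, 433 (2000), Theorem A.
\bibitem{Haah2013} J. Haah, Commun. Math. Phys. \textbf{324}, 351 (2013).
\bibitem{Forney1975} G. D. Forney, SIAM J. Control \textbf{13}, 493 (1975).
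\bibitem{McConnellRobson} J. C. McConnell and J. C. Robson, \textit{Noncommutative Noetherian Rings} (American Mathematical Society, 2001), Chaps. 1 and 2.
\bibitem{Bruning2007} J. Br\"uning, V. Geyler, and K. Pankrashkin, Commun. Math. Phys. \textbf{269}, 87 (2007).
\bibitem{Deng2022} W. Deng, T. Chen, and X. Zhang, arXiv:2204.05714.
\bibitem{Mizoguchi2021} T. Mizoguchi, H. Katsura, I. Maruyama, and Y. Hatsugai, arXiv:2103.14355.
\bibitem{Incidence2026} \textit{Incidence kernels and flat bands on edge-decorated graphs}, arXiv:2612.35895.
\bibitem{Prodan2016} E. Prodan and H. Schulz-Baldes, \textit{Bulk and Boundary Invariants for Complex Topological Insulators} (Springer, 2016).
\bibitem{Stafford1985} J. T. Stafford, Compositio Math. \textbf{54}, 63 (1985).
\bibitem{Eisenbud} D. Eisenbud, \textit{Commutative Algebra with a View Toward Algebraic Geometry} (Springer, 1995), Chaps. 14, 19 and 20.
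\bibitem{Kerzman1978} N. Kerzman and E. M. Stein, Math. Ann. \textbf{236}, 85 (1978).
\bibitem{Lawrence2005} J. Lawrence, G. E. Pfander, and D. Walnut, J. Fourier Anal. Appl. \textbf{11}, 715 (2005).
\end{thebibliography}

\end{document}
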